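# Condensation of a tilted elastic line on the strongest of many columnar defects: exact law and scaling limits of the occupation length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a directed line in the O'Connell–Yor model, with point disorder and $N$ columnar defects of arbitrary strengths. Our observable is the length that the line spends on the strongest column. We locate the localization threshold and bound its width, uniformly in $N$, in the strengths and in the temperature. At zero temperature, when that column is at the boundary, we obtain the exact joint distribution of the occupation length and the ground state energy. The formula converges throughout the critical region, at finite or infinite rank. It gives the critical distribution left unknown by Krajenbrink, Le Doussal and O'Connell, and it covers their anomalous class. In the localized phase we find all limit laws of the occupation length, for any position of the column. They are built from the Prähofer–Spohn function $f_{\rm KPZ}$ if and only if a Lindeberg condition holds. Unlike the law of the energy, they depend on the position of the column.

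## I. INTRODUCTION

### A. General motivation and overview

A vortex line forced to cross an array of columnar defects can lower its energy in two ways. It can follow a strong column, or it can wander in search of favorable point impurities. Krajenbrink, Le Doussal and O'Connell [1] studied this competition in the O'Connell–Yor (OY) polymer [2]. They identified the pinning of the line with the Baik–Ben Arous–Péché (BBP) transition of deformed GUE matrices [3]. The order parameter is the occupation length of the column. Its mean is an eigenvector overlap, but its distribution is not that of the overlap.

For one active column at the boundary, Ref. [1] found that this length has fluctuations of order $N^{2/3}$ in the localized phase, described by $f_{\rm KPZ}$ [4]. At the transition it obtained a variational formula whose distribution remained unknown. For a density of strengths $\rho(a)\simeq A(a_e-a)^b$, with $b=2k+\frac12$ in the notation of [1], it found a transition when $b>1$ and computed the occupation to leading order. It left open the critical fluctuations in the anomalous range $1<b<2$, and the problem of many columns at positive temperature.

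Several related results are known.

- The maximizer of an Airy$_2$ process minus a parabola plus a two-sided Brownian motion has density $f_{\rm KPZ}$. Le Doussal derived this by replicas [5], and Pimentel proved it [6].
- Liu [7] computed the one-point law of the geodesic in homogeneous exponential last passage percolation.
- Lee and Schnelli [8] proved that the top eigenvector of a deformed Wigner matrix partially localizes when $b>1$ and the coupling is supercritical.
- Emrah, Janjigian and Seppäläinen [9] analyzed infinite geodesics in the inhomogeneous corner growth model, including their trapping on favorable rows.
- Airy kernels with infinitely many summable parameters appear in [10]. The parameters below are only cube summable.

To our knowledge, the distribution of the occupation length has not been found for more than one active column, nor at criticality for a single one.

### B. Aim of the paper, model and observables

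We treat arbitrary column strengths. Section II locates the transition by a variational calculation. Section III derives the exact distribution, and Section IV its limits. Section V applies the results to a continuous density of columns, and Section VI treats positive temperature. Two estimates are proved in the appendices.

#### 1. Definition of the model

Column $j=1,\dots,N$ carries the process $X_j(u)=B_j(u)+a_ju$, where the $B_j$ are independent standard two-sided Brownian motions. A line of length $x$ is given by its jump heights $0=x_0\le x_1\le\dots\le x_N=x$. Its weight, which is minus its energy, is $\sum_j[X_j(x_j)-X_j(x_{j-1})]$. The occupation lengths are $\ell_j=x_j-x_{j-1}$.

At $T=0$ the line is the almost surely unique maximizer of the weight, and $G$ denotes the maximum. At $T>0$ the line has density proportional to $e^{{\rm weight}/T}$, and $\langle\cdot\rangle$ is the thermal average. The strengths are fixed, so $\mathbb P$ and $\mathbb E$ refer to the point disorder. Reversing both the heights and the order of the columns preserves the model.

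We assume $N\ge2$ and that there is a unique strongest column $n$. A common shift of the $a_j$ does not affect the line, so we set $a_n=0$. The *gaps* are $d_j=-a_j>0$ for $j\ne n$. Define

$$x_c=\sum_j d_j^{-2},\qquad \sigma=\Big(\sum_j d_j^{-3}\Big)^{2/3},\qquad G_c=\sum_j d_j^{-1},\qquad \tau_N=\frac{x-x_c}{\sigma}.\tag{1}$$

We call $x_c$ the *center* and $\sigma$ the *width* of the list of gaps. By Brownian scaling we may measure lengths in units of $\sigma$ and energies in units of $\sqrt\sigma$.

The numbers $1/(d_j\sqrt\sigma)$, sorted and padded with zeros, form the *profile* of the list. It belongs to

$$\Omega=\Big\{\alpha_1\ge\alpha_2\ge\dots\ge0:\ \sum_j\alpha_j^3\le1\Big\},$$

which is compact for coordinatewise convergence. For $\alpha\in\Omega$ put $\gamma=1-\sum_j\alpha_j^3$ and

$$W_{\alpha,t}(z)=e^{tz^2/2+\gamma z^3/3}\prod_jE(\alpha_jz),\qquad E(u)=(1+u)e^{-u+u^2/2}.\tag{2}$$

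Let $t_*=-\sum_j\alpha_j^2\in[-\infty,0)$ if $\gamma=0$, and $t_*=-\infty$ if $\gamma>0$.

#### 2. Main results

The first result holds at any temperature. For $T>0$, let $x_c(T)$ be the center of the enlarged list $\{d_j+k/T:\ j\neq n,\ k=0,1,\dots\}$. Let $\sigma(T)$ be the larger of $T^2$ and the width of that list. At $T=0$ use (1).

**Theorem 1 (threshold).** *There is an absolute constant $C$ such that, for all $N$, $x$, $T\ge0$ and all strengths,*

$$\mathbb E\big\langle\,|\ell_n-(x-x_c(T))_+|\,\big\rangle\le C\sigma(T).$$

The other results concern $T=0$ and are expressed through one Fredholm series. Let $\mathcal C(\varrho,\phi)$ be the upward contour made of the rays $\arg z=\pm\phi$, $|z|\ge\varrho$, joined by the circular arc through $-\varrho$. From left to right we use

$$\mathcal C_1=\mathcal C(\tfrac12,\tfrac{4\pi}5),\qquad\mathcal C_2=\mathcal C(\tfrac14,\tfrac{2\pi}5),\qquad\mathcal C_3=\mathcal C(0,\tfrac\pi3).$$

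Given $W$, real numbers $y,y',\epsilon$ and $r\in(0,\infty]$, set

$$k(w,\zeta)=\int_{\mathcal C_2}\frac{dz}{2\pi i}\,\frac{W(z)e^{(\zeta-z)y}}{z-w}\Big(\frac1{z-\zeta}+\epsilon z\Big).\tag{3}$$

We define a kernel $K$ on $\mathcal C_1\cup\{0\}$. For $r=\infty$ it is $K=k$. For $r<\infty$ it is

$$\begin{aligned}K(w,0)&=\int_{\mathcal C_3}\frac{d\zeta}{2\pi i}\,k(w,\zeta)\,e^{r\zeta^2/2-\zeta y'},\\ K(w,w')&=k(w,w')-\int_{\mathcal C_3}\frac{d\zeta}{2\pi i}\,k(w,\zeta)\,\frac{e^{r(\zeta^2-w'^2)/2+(w'-\zeta)y'}}{\zeta-w'}\quad(w'\ne0).\end{aligned}\tag{4}$$

With $w_0=0$, let

$$\mathcal D_{W,r}=\partial_\epsilon\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{\mathcal C_1^p}\det[K(w_i,w_j)]_{i,j=0}^p\prod_{l=1}^p\frac{dw_l}{2\pi i\,W(w_l)}.\tag{5}$$

The series is affine in $\epsilon$, because $\epsilon$ multiplies a rank one term of $K$. For $r=\infty$ it does not involve $y'$.

**Theorem 2 (exact law).** *Let the strongest column be the first or the last. Use units in which $\sigma=1$, and let $\alpha$ be the profile and $\tau=\tau_N$. For $0<r<x$,*

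$$\mathbb P(\ell_n\ge r,\ G-G_c\in dy')=dy'\int_{\mathbb R}\mathcal D_{W_{\alpha,\tau-r},\,r}(y,y')\,dy.\tag{6}$$

We will show that each $\alpha\in\Omega$ defines a random variable $\omega_\alpha\ge t_*$ through

$$\mathbb P(\omega_\alpha\le t)=\int_{\mathbb R}\mathcal D_{W_{\alpha,t},\infty}(y)\,dy,\qquad t>t_*.\tag{7}$$

We also need $\varpi=\operatorname{argmax}_{u\ge0}[\sqrt2B(u)-u]$. Its density is $(\pi u)^{-1/2}e^{-u/4}-\frac12{\rm erfc}(\sqrt u/2)$ [11].

**Theorem 3 (scaling limits).** *Consider any sequence of systems.*

*(a) Localized phase, $\tau_N\to+\infty$, any position $n$. Suppose that $\sum_{j<n}d_j^{-3}/\sum_{j\ne n}d_j^{-3}\to p$. Suppose also that the profiles of the lists $(d_j)_{j<n}$ and $(d_j)_{j>n}$ tend to $\alpha^L$ and $\alpha^R$. Then*

$$\frac{x-x_c-\ell_n}{\sigma}\ \Rightarrow\ p^{2/3}\omega_{\alpha^L}+(1-p)^{2/3}\omega_{\alpha^R},\tag{8}$$

*with independent terms; an empty side contributes zero. The variable $\omega_0/2$ has density $f_{\rm KPZ}$. The limit is a linear combination of independent $f_{\rm KPZ}$ variables if and only if*

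$$\max_jd_j^{-3}\Big/\sum_jd_j^{-3}\to0.\tag{9}$$

*(b) Critical region, $\tau_N\to\tau\in\mathbb R$, $n\in\{1,N\}$. Suppose that the profile tends to $\alpha$. If $\tau>t_*$, then $(\ell_n/\sigma,\,(G-G_c)/\sqrt\sigma)$ converges in law. The first coordinate of the limit lies in $(0,\tau-t_*]$, and the joint law is given by (6) for $0<r<\tau-t_*$. If $\tau\le t_*$, then $\ell_n/\sigma\to0$ in probability.*

*(c) Delocalized phase, $\tau_N\to-\infty$, $n\in\{1,N\}$. Let $z_*>0$ solve $z^{-2}+\sum_j(d_j+z)^{-2}=x$. Then $z_*^2\ell_n\Rightarrow\varpi$.*

By compactness, the convergence assumptions on $p$ and on the profiles always hold along a subsequence. Thus (8) lists every limit law of the localized phase.

#### 3. Connection to queues and random matrices

Take $m$ columns of drifts $-d_1,\dots,-d_m$. Let $\Lambda(u)$ be the maximal weight through them from height $0$ to height $u$. With $B$ an independent Brownian motion, put

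$$f=\Lambda-B,\qquad\xi_x=\operatorname*{argmax}_{[0,x]}f,\qquad\xi=\xi_\infty.$$

If the strongest column is last, then $\ell_N=x-\xi_x$ and $G=B(x)+f(\xi_x)$. We call the optimization over $[0,\infty)$ the *half-infinite problem*, and $\xi$ its *exit height*. We use four standard properties.

**(P1) Burke property** [2]. Let $X,V$ be independent Brownian motions with drifts $-d,-h$, where $d+h>0$. Set $\tilde V(u)=\sup_{v\ge u}[X(v)-X(u)+V(v)]$. Then $\tilde V-\tilde V(0)$ is a Brownian motion with drift $-h$. It is independent of $\tilde V(0)$, which is exponential with rate $d+h$.

Apply this to the columns $m,\dots,1$, starting from $V(u)=-B(u)-hu$. It follows that $S^h=\sup_u[f(u)-hu]$ is a sum of independent exponentials with rates $d_j+h$. The first jump of the optimal line has the law of $(d_1+h)^{-2}\varpi$.

**(P2) RSK correspondence** [12,13]. There are interlacing vectors $\lambda^{(k)}(u)\in\mathbb R^k$, built from the first $k$ columns on $[0,u]$. The top entry $\lambda_1^{(k)}$ is the maximal weight through these columns, and the sum of the entries is $X_1+\dots+X_k$.

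For zero drifts, the array at height $u$ has the law of the eigenvalues of the minors of a GUE matrix of variance $u$. For distinct drifts, $\lambda^{(m)}$ evolves as $m$ Brownian motions with those drifts, sorted decreasingly and conditioned never to collide. In particular, the law of $G$ is symmetric in the $a_j$.

**(P3) Non-collision** [13]. Brownian motions with drifts $\nu_0>\dots>\nu_m$, started at $z_0>\dots>z_m$, never collide with probability $e^{-\nu\cdot z}\det[e^{\nu_iz_j}]$.

**(P4) Ordering.** Optimal lines with ordered endpoints have ordered jump heights. Indeed, replacing two lines by their coordinatewise minimum and maximum preserves their total weight, and uniqueness then gives the ordering.

## II. APPROACH BY A VARIATIONAL CALCULATION

### A. Tails of the exit height

The following proof uses Rains's generating function identity in the manner of Emrah, Janjigian and Seppäläinen [14]. Brownian and positive temperature versions for equal drifts are in [15]. We need the constants to be uniform in the gaps.

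**Lemma 1.** *If $\sum_jd_j^{-3}\le1$, then for $t\ge0$*

$$\begin{aligned}\mathbb P(\xi>x_c+t)&\le e^{-h^2(t-12h)/2}&&(0<h\le\tfrac14\min_jd_j),\\ \mathbb P(\xi\le x_c-t)&\le e^{-h^2(t-4h)/2}&&(h>0).\end{aligned}$$

Choosing $h=1/4$ and $h=t/6$ gives, in arbitrary units,

$$\mathbb P(\xi>x_c+t\sigma)\le e^{-(t-3)/32},\qquad\mathbb P(\xi\le x_c-t\sigma)\le e^{-t^3/216}.\tag{10}$$

These bounds remain true if $\sigma$ is replaced by any larger number.

*Proof.* Fix $s>0$ and put

$$W(z)=e^{sz^2/2-G_cz}\prod_j(1+z/d_j).$$

This is (2) with $\alpha_j=1/d_j$, $t=s-x_c$ and no cubic term. Define

$$U^h=B(s)-G_c+\max_{u\le s}[f(u)+h(s-u)],$$

and define $\hat U^h$ in the same way with the supremum over $u\ge s$. Then $U^h$ increases with $h$ and $\hat U^h$ decreases. Let $H^{h_1,h_2}=\max(U^{h_1},\hat U^{h_2})$.

We can write $H^{h_1,h_2}=\tilde B(s)-G_c+\sup(\Lambda-\tilde B)$, where $\tilde B$ is $B$ with drift $h_1$ before $s$ and $h_2$ after $s$. Tilting by $e^{(h_2-h_1)\tilde B(s)}$ makes the drift equal to $h_2$ everywhere, at the cost of a factor $e^{s(h_2^2-h_1^2)/2}$. By (P1), for $h_1,h_2>-\min_jd_j$,

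$$\mathbb E\,e^{(h_2-h_1)H^{h_1,h_2}}=W(h_2)/W(h_1).\tag{11}$$

On $\{\xi>s\}$ we have $\hat U^{-h}\ge\hat U^0\ge U^0\ge U^{-2h}$, hence $H^{-2h,-h}=H^{0,-h}$. The Cauchy–Schwarz inequality and (11) give

$$\mathbb P(\xi>s)\le\mathbb E\,e^{\frac h2(H^{-2h,-h}-H^{0,-h})}\le\Big[\frac{W(-h)^2}{W(-2h)W(0)}\Big]^{1/2}.$$

Similarly $H^{h,2h}=H^{h,0}$ on $\{\xi\le s\}$, so that

$$\mathbb P(\xi\le s)\le\Big[\frac{W(2h)W(0)}{W(h)^2}\Big]^{1/2}.$$

Finally,

$$(\log W)''(z)=s-x_c+\sum_j\big[d_j^{-2}-(d_j+z)^{-2}\big].$$

The sum is at least $-12h$ on $[-2h,0]$ when $4h\le\min_jd_j$. It is at most $4h$ on $[0,2h]$ for every $h>0$. Both bounds follow. ∎

### B. The threshold at zero temperature

As in [1], we optimize over the heights at which the line enters and leaves column $n$. Call them $u$ and $x-v$. Then

$$G=B_n(x)+\max_{u,v\ge0,\ u+v\le x}[f_L(u)+f_R(v)].\tag{12}$$

Here $f_L=\Lambda_L-B_n$ is built from the columns $j<n$. The function $f_R$ is built in the same way from the columns $j>n$, with all heights read downward from $x$.

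Let $\xi_L,\xi_R$ be the unconstrained maximizers. Their centers satisfy $x_c^L+x_c^R=x_c$, and their widths are at most $\sigma$. If $\xi_L+\xi_R\le x$, then $\ell_n=x-\xi_L-\xi_R$. In all cases $\ell_n\ge(x-\xi_L-\xi_R)_+$, so (10) gives

$$\mathbb E\big((x-x_c)_+-\ell_n\big)_+\le C\sigma.\tag{13}$$

For the opposite direction, note that $\mathbb E\ell_n=\partial_{a_n}\mathbb EG$. By (P2), this mean does not depend on the position of the column. For a boundary column, (P4) shows that $\ell_n$ increases stochastically with $x$. Compare with the length $x'=\max(x,x_c)+r$, and use $\xi_{x'}=\xi$ on $\{\xi\le x'\}$. This gives

$$\mathbb P\big(\ell_n>(x-x_c)_++2r\big)\le\mathbb P(\xi>x_c+r)+\mathbb P(\xi<x_c-r).\tag{14}$$

Hence $\mathbb E\ell_n\le(x-x_c)_++C\sigma$ at every position. Combining this with (13) and $|Z|=Z+2Z_-$ proves Theorem 1 at $T=0$.

### C. Decoupling of the two sides

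**Lemma 2.** *If $\tau_N>0$, the law of $\ell_n$ is within total variation distance $5e^{-\tau_N/64}$ of the law of $x-\xi_L'-\xi_R'$, where $\xi_L',\xi_R'$ are independent copies of $\xi_L,\xi_R$.*

*Proof.* Let $s_0=x_c^L+(x-x_c)/2$. Define $\xi'_L$ by resampling the increments of $B_n$ above height $s_0$. Define $\xi'_R$ by independently resampling those below $s_0$. These two variables are independent.

Suppose that $\xi_L,\xi_L'\le s_0$ and $\xi_R,\xi_R'\le x-s_0$. Then the primed and unprimed variables agree, and $\ell_n=x-\xi_L'-\xi_R'$. By (10), each of the four conditions fails with probability at most $e^{-(\tau_N/2-3)/32}$. ∎

## III. APPROACH USING A FREDHOLM DETERMINANT

Place the strongest column last, and let $m=N-1$ and $\sigma=1$, so that all $d_j\ge1$. Let $Y(u)=B(u)+\max_{[0,u]}f$ be the maximal weight through all $N$ columns. For $s>0$ and $x=s+r$ we prove

$$\mathbb P\big(\xi_x\le s,\ Y(s)-G_c\in dy,\ Y(x)-G_c\in dy'\big)=\mathcal D_{W_{\alpha,s-x_c},r}\,dy\,dy'.\tag{15}$$

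For $r=\infty$ we prove the same statement with $Y(x)$ and $y'$ omitted. Theorem 2 follows by integrating over $y$.

The key observation is that the line stays on the last column during $[s,x]$ exactly when the Brownian motion $Y(s)+B(u)-B(s)$ stays above $\Lambda(u)$. By (P2), this is a non-collision event for $N$ particles. Ties have probability zero, by uniqueness and because $\mathbb P(\xi_x=s)=0$. The latter holds because $f(u)-f(s)$ dominates the increment of $X_m-B$ for $u>s$.

In this section we first omit $G_c$ from $y$, $y'$ and $W$, so that $W(z)=e^{sz^2/2}\prod_j(1+z/d_j)$. Restoring it multiplies $K(w,w')$ by $e^{-G_cw'}$ and $1/W(w)$ by $e^{G_cw}$, which leaves (5) unchanged.

We also take the gaps distinct, and write the drifts as $0=\nu_0>\nu_1>\dots>\nu_m$. Let $\phi_s$ be the centered Gaussian density of variance $s$, and $D(\lambda)=\det[e^{\nu_i\lambda_j}]_{i,j=1}^m$.

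### A. The state at height $s$

Write $\lambda=\lambda^{(m)}(s)$ and $\lambda^{(m+1)}(s)=(\mu_0,\dots,\mu_m)$, so that $\mu_0=Y(s)$. For zero drifts, (P2) gives the whole array the density $\det[(-\partial)^{m-i}\phi_s(\mu_j)]_{i,j=0}^m$ on the interlacing set.

The Girsanov factor that introduces the drifts depends only on the row sums. Integrating it over the rows below $\lambda$ gives

$$\frac{e^{-s|\nu|^2/2}D(\lambda)}{\prod_{1\le i<j\le m}(\nu_i-\nu_j)},$$

whatever the order of the columns.

Let $P_k$ be the Lagrange polynomials for the nodes $\nu_0,\dots,\nu_m$, and put $q_k=e^{-s\nu_k^2/2}P_k(-\partial)\phi_s$. After row operations, the density of $(\lambda,\mu)$ becomes

$$D(\lambda)\Big(\prod_jd_j\Big)\det[q_k(\mu_j)]_{k,j=0}^m.$$

The transform $\int e^{zv}q_k(v)\,dv$ equals $W(z)$ for $k=0$. For $k\ge1$ it equals $zW(z)/[(z-\nu_k)\nu_kW'(\nu_k)]$. Introduce

$$\Psi_w(v)=\int_{{\rm Re}\,z=-1/4}\frac{dz}{2\pi i}\frac{W(z)e^{-zv}}{z-w},\qquad F_0=-\Psi_0,\qquad F_k=\frac{\Psi_{\nu_k}}{W'(\nu_k)}\quad(k\ge1).$$

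Then $q_0=F_0'$ and $d_kq_k=F_k'$. Each $F_k$ decays faster than exponentially at $-\infty$, since its integrand has no pole to the left of the contour.

Now integrate $\mu_j$ over $(\lambda_{j+1},\lambda_j)$ for $j=1,\dots,m$, with $\lambda_{m+1}=-\infty$. The density of $(Y(s),\lambda)$ on $y>\lambda_1>\dots>\lambda_m$ is

$$D(\lambda)\,\det\big[F_k'(y),F_k(\lambda_1),\dots,F_k(\lambda_m)\big]_{k=0}^m.\tag{16}$$

### B. Non-collision after height $s$

Put $(z_0,\dots,z_m)=(y,\lambda_1,\dots,\lambda_m)$. The variable $Y(s)$ depends only on the past of $\lambda^{(m)}$ and of the independent process $B$. We may therefore apply the Markov property at height $s$.

For $r<\infty$, we use (P2), (P3) and the Karlin–McGregor formula [16]. The density of reaching $z'=(y',\lambda')$ without collision is

$$e^{-r|\nu|^2/2}\,\frac{D(\lambda')}{D(\lambda)}\,\det[\phi_r(z_i-z_j')]_{i,j=0}^m.$$

Integrating over $y'>\lambda'_1>\dots>\lambda'_m$ by Andréief's identity gives

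$$\det[g_l(z_j)]_{l,j=0}^m\big/D(\lambda),\tag{17}$$

where $g_0(v)=\phi_r(v-y')$ and $g_l(v)=\int_{-\infty}^{y'}\phi_r(v-v')e^{\nu_lv'-r\nu_l^2/2}dv'$ for $l\ge1$. In Fourier form,

$$\begin{aligned}g_0(v)&=\int_{i\mathbb R}\frac{d\zeta}{2\pi i}\,e^{\zeta v}e^{r\zeta^2/2-\zeta y'},\\ g_l(v)&=e^{\nu_lv}-\int_{i\mathbb R}\frac{d\zeta}{2\pi i}\,e^{\zeta v}\,\frac{e^{r(\zeta^2-\nu_l^2)/2+(\nu_l-\zeta)y'}}{\zeta-\nu_l}.\end{aligned}\tag{18}$$

For $r=\infty$, the non-collision probability is the ratio of the probabilities (P3) for $m+1$ and for $m$ particles. This is again (17), with $g_l(v)=e^{\nu_lv}$ for all $l\ge0$.

### C. Kernel at any $N$

In the product of (16) and (17), the factor $D(\lambda)$ cancels. A second use of Andréief's identity shows that the required density is $\partial_\epsilon\det[(F_k,g_l)]_{k,l=0}^m$, where

$$(F,g)=\int_{-\infty}^yF(v)g(v)\,dv+\epsilon F'(y)g(y).$$

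For the moment let the $z$ contour in (3) be ${\rm Re}\,z=-1/4$. Direct integration gives

$$(\Psi_w,e^{\zeta\,\cdot})=-k(w,\zeta),\qquad{\rm Re}\,\zeta>-1/4.$$

For $\zeta=\nu_l$ with $l\ge1$, we move the contour to the left of $\nu_l$, integrate, and move it back. Since $W(\nu_l)=0$, a pole is crossed only if $w=\nu_l$. Thus

$$(\Psi_w,e^{\nu_l\,\cdot})=W'(\nu_l)\mathbf 1_{w=\nu_l}-k(w,\nu_l),\qquad w\in\{\nu_0,\dots,\nu_m\}.$$

Insert (18). Gaussian decay lets us deform first the $\zeta$ contour to $\mathcal C_3$, and then the $z$ contour to $\mathcal C_2$, without crossing a pole. We obtain

$$(F_0,g_l)=K(0,\nu_l),\qquad(F_k,g_l)=\delta_{kl}-\frac{K(\nu_k,\nu_l)}{W'(\nu_k)}\quad(k\ge1).$$

Expanding in principal minors, the determinant equals

$$\sum_{I\subset\{1,\dots,m\}}\ \frac{(-1)^{|I|}}{\prod_{k\in I}W'(\nu_k)}\ \det[K(\nu_k,\nu_l)]_{k,l\in I\cup\{0\}}.$$

This is the residue evaluation of the series in (5), with $\mathcal C_1$ closed to the left where $1/W$ has Gaussian decay. A similar bordered determinant occurs in the stationary formula of Baik and Rains [17].

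This proves (15) for distinct gaps. For coinciding gaps, replace $d_j$ by $d_j+j\varepsilon$ and let $\varepsilon\downarrow0$. The left side converges weakly, by uniqueness of the maximizer and $\mathbb P(\xi_x=s)=0$. The right side converges by Lemma 3 of Appendix A. ∎

## IV. THE THREE REGIMES

We keep the units $\sigma=1$. Suppose that the profiles $\alpha^{(N)}$ tend to $\alpha$ and that $t_N\to t$. We have

$$\log E(u)=u^3/3+O(u^4),\qquad\sum_{j>J}(\alpha_j^{(N)})^4\le J^{-1/3}.$$

It follows that $W_{\alpha^{(N)},t_N}\to W_{\alpha,t}$ locally uniformly.

Assume $t>t_*$ and put $s=x_c+t_N$. By Lemma 3 of Appendix A, the densities (15) converge locally uniformly in $(y,y')$. By Lemma 4 of Appendix B, $Y(s)-G_c$ is tight. On $\{\xi_x\le s\}$ we have $Y(x)=Y(s)+B(x)-B(s)$, so $Y(x)-G_c$ is tight there too when $r$ is bounded. Therefore (15) may be integrated in the limit.

We use two auxiliary exit heights, for $\kappa>0$.

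- $\xi^\kappa$ is the maximizer of $f(u)-\kappa u$. It is the exit height for the list $(d_j+\kappa)_j$.
- $\eta^\kappa$ is the exit height for the list $(\kappa,d_1+\kappa,\dots,d_m+\kappa)$. This is the half-infinite problem through all $N$ columns, with the strongest placed first.

Lemma 4 shows that $\xi^\kappa-x_c$ and $\eta^\kappa-x_c$ tend to $t_*$ in probability, as $N\to\infty$ and then $\kappa\to\infty$.

### A. Localized phase

By (10), $\xi-x_c$ is tight. For $t>t_*$, its distribution function converges to (7) along every sequence $t_N\to t$. For $t<t_*$, the distribution function tends to zero because $\xi\ge\xi^\kappa$. Hence

$$\xi-x_c\Rightarrow\omega_\alpha.$$

Every $\alpha\in\Omega$ is a limit of profiles: keep its first $J$ entries and complete the sum of cubes with many equal small entries. So (7) always defines a probability law. Applying this convergence to each side in Lemma 2 proves (8).

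To identify $\omega_0$, take all $d_j=1$ and return to the original units. It is known [18] that

$$m^{-1/3}\big[\Lambda(m+2m^{2/3}z)-m\big]\Rightarrow\mathcal A_2(z)-z^2$$

locally uniformly. With the tightness (10), this gives

$$\omega_0/2\overset{\rm law}=\operatorname*{argmax}_{z\in\mathbb R}\big[\mathcal A_2(z)-z^2+\sqrt2B(z)\big].$$

This variable has density $f_{\rm KPZ}$ [5,6]. Lemma 1 with $h=t/18$, together with (10), shows that both of its tails are bounded by $e^{-c|t|^3}$.

Now suppose $\alpha_1>0$, and set $\sigma=1$ again. By (15), the law of $\xi$ is symmetric in the gaps, so we may put the smallest gap first. By (P1), the first jump is then distributed as $(\alpha_1^{(N)})^2\varpi$.

If that jump exceeds $R$, then (P4) gives $\xi\ge R+\xi'$. Here $R+\xi'$ is the exit height of the half-infinite line started at height $R$ on the second column. The center of $\xi'$ is at least $x_c-1$ and its width is at most $1$. Using (10) and passing to the limit,

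$$\mathbb P(\omega_\alpha\ge R/2-1)\ \ge\ \mathbb P(\alpha_1^2\varpi>R)-e^{-R^3/1728}.$$

For large $R$ the right side is at least $e^{-CR}$, with $C$ depending on $\alpha_1$. Such a tail survives the addition of an independent variable, and no combination of $f_{\rm KPZ}$ variables has it. Condition (9) says precisely that $p\,\alpha_1^L=(1-p)\,\alpha_1^R=0$. This completes the proof of Theorem 3(a).

In particular, all the limit laws are non-degenerate. The order of the error in Theorem 1 therefore cannot be improved at $T=0$.

**Dependence on position.** For one active column of strength $a$ at position $n\simeq pN$, Eq. (8) reads

$$\ell_n\simeq x-\frac{N}{a^2}-\frac{2N^{2/3}}{a^2}\big[p^{2/3}\omega+(1-p)^{2/3}\omega'\big],$$

with $\omega,\omega'$ independent and of density $f_{\rm KPZ}$. The result of [1] is the case $p=0$. At the center of the sample, the variance of the limit is smaller by a factor $2^{-1/3}$. Permutation invariance thus holds for the law of the energy and for the mean occupation, but fails for the law of the occupation.

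### B. Critical region

Let $\tau>t_*$. For $0<r<\tau-t_*$, the argument at the start of this section gives the convergence of (6). The pair $(\ell_n,G-G_c)$ is tight by Theorem 1 and Lemma 4. It remains to examine the two ends of the range of $r$.

On $\{\xi^\kappa\le x\}$ we have $\xi_x\ge\xi^\kappa$. Hence $\ell_n\le\tau-t_*$ in the limit.

Next place the strongest column first. On $\{\eta^\kappa\le x\}$, (P4) bounds $\ell_n$ from below by the first jump of the half-infinite line. That jump has the law of $\kappa^{-2}\varpi$. The event has probability close to one for large $\kappa$, so the limit has no atom at $\ell_n=0$.

The case $\tau\le t_*$ follows from monotonicity in $x$, by comparison with $\tau'\downarrow t_*$. This proves Theorem 3(b).

For equal gaps, the Airy convergence above identifies the limit of $\ell_n/(2\sigma)$ with

$$Z_\delta=\operatorname*{argmax}_{z\ge0}\big[\sqrt2B(z)+\delta z+\mathcal A_2(z)-z^2\big],\qquad\delta=\tau.$$

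This is the variable whose law was left unknown in [1]. We obtain, for $u>0$,

$$\mathbb P(Z_\delta\ge u)=\iint_{\mathbb R^2}\mathcal D_{W,2u}(y,y')\,dy\,dy',\qquad W(z)=e^{z^3/3+(\delta-2u)z^2/2}.$$

### C. Delocalized phase

Here we use the classical comparison with stationary models [19]. Place the strongest column first, and let

$$M_q(z)=z^{-q}+\sum_j(d_j+z)^{-q}.$$

The exit height $\eta^z$ has center $M_2(z)$ and width $M_3(z)^{2/3}$. By definition $M_2(z_*)=x$. Set $R=z_*M_3(z_*)^{1/3}$. Hölder's inequality gives

$$x_c-x\le\sum_j\big[d_j^{-2}-(d_j+z_*)^{-2}\big]\le2\sum_jd_j^{-2}\frac{z_*}{d_j+z_*}\le2\sigma R.$$

Thus $\tau_N\to-\infty$ forces $R\to\infty$.

Fix $0<\varepsilon<1/2$ and let $z_\pm=(1\pm\varepsilon)z_*$. Since $M_2'=-2M_3$, the center of $\eta^{z_\pm}$ differs from $x$ by at least $c\varepsilon R$ times its width. By (10), we have $\eta^{z_+}\le x\le\eta^{z_-}$ with probability tending to one.

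By (P4), $\ell_1$ then lies between the first jumps of the two half-infinite lines. These have the laws of $z_\pm^{-2}\varpi$. Letting $\varepsilon\to0$ proves Theorem 3(c). ∎

## V. CONTINUOUS DENSITY OF COLUMN STRENGTHS

Let $\rho$ have bounded support, with $\rho(a)\sim A(a_e-a)^b$ at its upper edge and $b>-1$. Place the strengths, in any spatial order, at the quantiles $a_e-e_i$ defined by $N\int_{a_e-e_i}^{a_e}\rho=i$. Put

$$\beta=\frac1{b+1},\qquad\delta_N=\Big(\frac{b+1}{AN}\Big)^\beta.$$

Then $e_i\sim\delta_Ni^\beta$ for $i=o(N)$. The gaps $e_i-e_1$ are comparable to $\delta_Ni^\beta$ uniformly in $2\le i\le N$. Dominated convergence, or a harmonic sum in the marginal case, gives

$$\sum_jd_j^{-q}\sim\begin{cases}N\,I_q,&b>q-1,\\ (A/q)\,N\log N,&b=q-1,\\ \delta_N^{-q}\,J_q,&b<q-1,\end{cases}$$

where $I_q=\int\rho(a)(a_e-a)^{-q}da$ and $J_q=\sum_{i\ge2}(i^\beta-1)^{-q}$. For $b\ge2$ the profile tends to $0$. For $b<2$ it tends to

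$$\alpha_i=\frac{J_3^{-1/3}}{(i+1)^\beta-1},\qquad\gamma=0.\tag{19}$$

The table lists the consequences of Theorems 1 and 3. Its last column is for a strongest column at the boundary; at other positions use (8).

| Edge exponent | Threshold $x_c$ | Width $\sigma$ | Law in the localized phase |
|---|---|---|---|
| $b>2$ | $I_2N$ | $(I_3N)^{2/3}$ | $f_{\rm KPZ}$ |
| $b=2$ | $I_2N$ | $(\frac A3N\log N)^{2/3}$ | $f_{\rm KPZ}$ |
| $1<b<2$ | $I_2N$ | $J_3^{2/3}\delta_N^{-2}\propto N^{2/(b+1)}$ | $\omega_\alpha$ with (19) |
| $b=1$ | $\frac A2N\log N$ | $J_3^{2/3}\delta_N^{-2}\propto N$ | $\omega_\alpha$ with (19) |
| $-1<b<1$ | $J_2\delta_N^{-2}$ | $J_3^{2/3}\delta_N^{-2}$ | $\omega_\alpha$ with (19) |

For $b>1$ we recover the critical value $x/N=\theta_c=I_2$ of [1]. The whole condensate sits on a single column. In the anomalous class $1<b<2$, the critical window has width $N^{2/(b+1)}$. The energy fluctuates there on the scale $N^{1/(b+1)}$, and the joint law is (6) with the profile (19).

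For $b\le1$, Ref. [1] finds no transition at fixed tilt. The table shows that the line does condense at larger lengths, with a sharp threshold when $b=1$.

**Remark on the energy.** In the localized phase, (12) gives $G=B_n(x)+\sup f_L+\sup f_R$ with probability tending to one. Apply (B1) of Appendix B to each side, with $\kappa=t=0$. This yields

$$G-G_c=B_n(x-x_c^R)-B_n(x_c^L)+O_{\mathbb P}(\sqrt\sigma).$$

Hence $(G-G_c)/\sqrt{x-x_c}$ is asymptotically standard Gaussian.

For $b>1$, Ref. [1] proposed instead a non-Gaussian law with an error function kernel. That law does not hold for these configurations, although they satisfy the convergence assumption of [1] at each fixed $z$ with ${\rm Re}\,z>a_e$. The reason is that the top gap, of order $\delta_N$, is much larger than the saddle point scale $N^{-1/2}$. The strengths cannot be replaced by their density on that scale. This agrees with the picture of [8], where the top eigenvalue is tied to a single diagonal entry.

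## VI. FINITE TEMPERATURE

We now prove Theorem 1 for $T>0$. Replace every maximum over lines or heights by $T\log\int e^{(\cdot)/T}$. In particular $e^{H/T}=e^{U/T}+e^{\hat U/T}$. The variable $\xi$ is now drawn from the measure $Q(du)\propto e^{f(u)/T}du$.

Property (P1) still holds, with $\tilde V(0)=2T\log T-T\log\Gamma_{T(d+h)}$, where $\Gamma_c$ is a Gamma variable of shape $c$ [2]. Therefore (11) holds with

$$W(z)\propto e^{sz^2/2+c_0z}\prod_j\frac1{\Gamma(T(d_j+z))},$$

where $c_0$ is a constant that plays no role. For this function,

$$(\log W)''(z)=s-\sum_j\sum_{k\ge0}(d_j+k/T+z)^{-2}.$$

Use units in which $\sigma(T)=1$, so that $T\le1$. The monotonicity of $U^h$ and $\hat U^h$ gives

$$Q(\xi>s)\le e^{(H^{-2h,-h}-H^{0,-h})/T},\qquad Q(\xi\le s)\le e^{(H^{h,2h}-H^{h,0})/T}.$$

Take $h=1/4$. Since $hT/2\le1$, each of these probabilities is at most its own power $hT/2$. The proof of Lemma 1 then applies to the enlarged list of gaps, and gives

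$$\mathbb E\,Q\big(|\xi-x_c(T)|>t\big)\le2e^{-(t-3)/32}.$$

It remains to check the steps of Section II B.

1. The pair $(u,v)$ has the law $Q_L\otimes Q_R$ conditioned on $u+v\le x$. This conditioning decreases $u+v$ stochastically, so (13) holds.
2. The law of the free energy is symmetric in the $a_j$ [20]. Hence $\mathbb E\langle\ell_n\rangle$ does not depend on the position.
3. The Gibbs density of the jump heights is a product of one-variable functions on an ordered set, so it satisfies the FKG inequality [21]. Reducing $x$ amounts to conditioning on a decreasing event. Hence the first jump increases stochastically with $x$.
4. The variable $\xi_{x'}$ has the law $Q$ conditioned on $[0,x']$, which is within total variation distance $Q(\xi>x')$ of $Q$. So (14) holds.

This completes the proof of Theorem 1. ∎

For the configurations of Section V with $b>1$, one has $\sigma(T)=o(N)$. At fixed $\theta=x/N$ it follows that, in mean,

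$$\frac{\ell_n}x\to\Big(1-\frac{\theta_c(T)}\theta\Big)_+,\qquad\theta_c(T)=T^2\int\rho(a)\,\psi'\big(T(a_e-a)\big)\,da,$$

where $\psi'$ is the trigamma function. The function $\theta_c(T)$ increases continuously from $I_2$ to infinity. A line that is localized at $T=0$ therefore depins at a finite temperature.

## VII. CONCLUSION

For arbitrary columnar disorder, two sums over the gaps fix the location and the width of the transition. At zero temperature, the remaining dependence on the strengths enters through the function (2). The same series (5) describes the finite system, the critical region and the localized phase. The law $f_{\rm KPZ}$ is the case in which no single gap matters.

Three questions are not settled here. The critical and delocalized laws were obtained only for a column at the boundary. At positive temperature we found the threshold and a bound on its width, but no limit laws. The occupation lengths of many non-crossing lines also remain to be determined.

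## APPENDIX A: CONVERGENCE OF THE SERIES

Consider the functions (2) with $\gamma\ge0$, $0\le\alpha_j\le1$, $\sum_j\alpha_j^3<\infty$ and $t>t_*$. No relation between $\gamma$ and $\alpha$ is imposed here.

**Lemma 3.** *For such a function, the series (5) converges absolutely. Suppose that $W_N\to W$ locally uniformly within this class, and that either $r_N\to r\in(0,\infty)$ or $r_N=r=\infty$. Then $\mathcal D_{W_N,r_N}\to\mathcal D_{W,r}$ locally uniformly in $(y,y')$.*

*Proof.* We have $(\log E)'(u)=u^2/(1+u)$. For $\phi=2\pi/5$ and $\phi=4\pi/5$ one has $\cos3\phi=\cos2\phi$. For these two angles,

$$\frac d{du}\log|E(ue^{i\phi})|=\cos2\phi\ \frac{u^2(1+u)}{|1+ue^{i\phi}|^2}.$$

Since $|1+ue^{i\phi}|\le1+u$, it follows that

$$|W(\varrho e^{\pm2\pi i/5})|\le W(\varrho)^{-\cos(\pi/5)},\qquad|W(\varrho e^{\pm4\pi i/5})|\ge W(\varrho)^{\cos(2\pi/5)}.$$

The function

$$u^{-2}\log E(u)=\int_0^1\frac{uv^2}{1+uv}\,dv$$

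increases from $0$ to $1/2$. Hence $\varrho^{-2}\log W(\varrho)$ increases to $(t-t_*)/2>0$. Choose $\varrho_0$ at which it exceeds some $2c>0$. For large $N$, convergence at the single point $\varrho_0$ then gives $\log W_N(\varrho)\ge c\varrho^2$ for all $\varrho\ge\varrho_0$.

On bounded parts of the contours we use uniform convergence, noting that $W$ has no zero on $\mathcal C_1$. Thus, uniformly in large $N$,

$$|W_N(z)|\le Ce^{-c|z|^2}\ \text{ on }\mathcal C_2,\qquad|W_N(w)|^{-1}\le Ce^{-c|w|^2}\ \text{ on }\mathcal C_1.$$

All denominators in (3) and (4) are bounded away from zero. Moreover ${\rm Re}\,\zeta^2=-|\zeta|^2/2$ on $\mathcal C_3$, and ${\rm Re}\,w^2\ge0$ on $\mathcal C_1$. Therefore $|K(w,w')|\le Ce^{C|w'|}$ for bounded $y,y',\epsilon$, and the kernels converge by dominated convergence.

Hadamard's inequality bounds the $p$-th term of the series by $C^{p+1}(p+1)^{(p+1)/2}/p!$, which is summable. The derivative in $\epsilon$ is the difference between the values at $\epsilon=1$ and $\epsilon=0$. The lemma follows. ∎

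## APPENDIX B: TIGHTNESS

**Lemma 4.** *Let $\sigma=1$ and let the profiles tend to $\alpha$.*

*(i) As $N\to\infty$ and then $\kappa\to\infty$, both $\xi^\kappa-x_c$ and $\eta^\kappa-x_c$ tend to $t_*$ in probability.*

*(ii) If $s-x_c\to t>t_*$, then $Y(s)-G_c$ is tight.*

*Proof.* (i) The center of $\xi^\kappa$ minus $x_c$ is $-(\log W_{\alpha^{(N)},0})''(\kappa)$. As $N\to\infty$ it tends to

$$-2\gamma\kappa-\sum_j\alpha_j^2\big[1-(1+\kappa\alpha_j)^{-2}\big],$$

which decreases to $t_*$ as $\kappa\to\infty$. In the same way, the width to the power $3/2$ tends to

$$\gamma+\sum_j\alpha_j^3(1+\kappa\alpha_j)^{-3}.$$

This is at most $1$. It tends to zero with $1/\kappa$ when $t_*$ is finite, since then $\gamma=0$. For $\eta^\kappa$, the two expressions change by $\kappa^{-2}$ and $\kappa^{-3}$. The claim follows from (10).

(ii) In the notation of Lemma 1, $Y(s)-G_c=U^0\le H^{0,1/2}$. By (11), $\mathbb Ee^{U^0/2}\le W(1/2)$, which is bounded. This controls the upper tail.

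For the lower tail, fix $\kappa\ge0$. We have $H^{\kappa,\kappa}\le\max(H^{\kappa,\kappa+1/2},H^{\kappa-1/2,\kappa})$. Then (P1) and (11) give

$$\mathbb EH^{\kappa,\kappa}=(\log W)'(\kappa),\qquad\mathbb Ee^{H^{\kappa,\kappa}/2}\le\frac{W(\kappa+\frac12)}{W(\kappa)}+\frac{W(\kappa)}{W(\kappa-\frac12)}.\tag{B1}$$

So $\mathbb E|H^{\kappa,\kappa}|$ is bounded in $N$. When $\kappa=0$ and $s=x_c$, the bound is an absolute constant.

On $\{\xi^\kappa\le s\}$ we have

$$U^0\ge H^{\kappa,\kappa}-\kappa(s-\xi^\kappa).$$

For fixed $\kappa$ the right side is tight, by (B1) and (10). By (i), the event has probability arbitrarily close to one when $\kappa$ is large. ∎
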